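\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{erem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Mk}{\Bbbk}
\newcommand{\kA}{\mathcal A}
\newcommand{\kC}{\mathcal C}
\newcommand{\kK}{\mathcal K}
\newcommand{\kT}{\mathcal T}
\newcommand{\kY}{\mathcal Y}
\newcommand{\dP}{\mathfrak P}
\newcommand{\sR}{\mathsf R}
\newcommand{\fR}{\mathbf r}

\begin{document}

\title{A short proof of the derived tame--wild dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
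\subjclass[2020]{Primary: 16G60, secondary: 15A21, 16E35}

\begin{abstract}
We give a short proof of the theorem of Bekkert and Drozd that a locally finite dimensional category over an
algebraically closed field is derived tame or derived wild. The Harada--Sai lemma shows that, outside the wild case,
only finitely many indecomposable minimal complexes of a given rank can be prolonged to the left. The theorem then
follows from one application of the classical dichotomy for bimodules. No boxes with relations and no induction on the
length of complexes are needed.
\end{abstract}
\maketitle

\section*{Introduction}

Drozd's theorem \cite{d79} divides finite dimensional algebras, as well as matrix problems without relations, into
tame and wild ones. Both notions also make sense for derived categories (cf.\ \cite{gk}), and Bekkert and Drozd
\cite{bd} proved that the dichotomy persists there; see also \cite{d03}. The obstacle is the equation $d^2=0$, which
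makes the classification of complexes a matrix problem \emph{with} relations. In \cite{bd} it is overcome by encoding
complexes as representations of \emph{sliced boxes} and running an induction on the number of slices. Each step
replaces the lower slices by a minimal category, diagonalises the relations that arise, reduces the loops, and applies
the dichotomy for semi-free boxes. The later work on related questions that we know of, such as \cite{ba,bps}, also
relies on reduction algorithms.

Here we show that this induction can be replaced by one elementary fact (Proposition \ref{key}): \emph{if infinitely
many indecomposable minimal complexes of the same rank can be prolonged to the left by a nonzero differential, then
the category is derived wild}. Its proof assumes nothing about how these complexes are parameterised. Now remove the
leftmost term from an indecomposable complex. Every indecomposable summand of what remains can be prolonged, so in the
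non-wild case it belongs to a finite list depending only on the rank. Putting the leftmost term back is then an
ordinary finite bimodule problem. The only substantial result that we quote is Drozd's theorem of 1979 for such
problems, which \cite{bd} also quotes, as the base of the induction.

The idea of separating the leftmost term comes from \cite{bd}, and Proposition \ref{key} takes the place of the
observation made there that a loop together with a free arrow gives a wild box. A related finiteness statement is due
to Bautista \cite{ba}: over a derived tame algebra, almost all indecomposable complexes with given dimensions of
homology are perfect. Our two tools, the Harada--Sai lemma \cite{hs} and the wildness of the five subspace problem, are
classical. Arguments of this kind are familiar from the theory of posets, one-point extensions and subspace problems
\cite{na,ri,gn}, and the lemma has been applied to complexes before, for instance in \cite{sc}. Our contribution is to
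prove the finiteness directly with these tools and to deduce the dichotomy from it. We keep the generality of
\cite{bd}, that of locally finite dimensional categories.

\section{Derived categories and minimal complexes}\label{s1}

The field $\Mk$ is algebraically closed, all categories and functors are $\Mk$-linear, and $\otimes=\otimes_\Mk$.
By a \emph{Krull--Schmidt category} we mean an additive category with split idempotents and finite dimensional spaces
of morphisms. For an indecomposable object $U$ of such a category, $\End U=\Mk\oplus\rad\End U$. We write $\add U$
for the full subcategory of direct summands of finite direct sums of copies of an object $U$.

Throughout, $\kA$ is a \emph{locally finite dimensional} (\emph{lofd}) category. This is a Krull--Schmidt category in
which every object has nonzero morphisms to or from only finitely many indecomposables, up to isomorphism. A
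\emph{module} is a functor from $\kA$ to finite dimensional vector spaces that vanishes on all but finitely many
isomorphism classes of indecomposables. Modules have finite length, and the indecomposable projective ones are the
functors $\kA(a,-)$ with $a$ indecomposable. Finite dimensional algebras correspond to lofd categories with finitely
many indecomposables.

A complex $X=(X_i,\ d_i\colon X_i\to X_{i-1})$ of projective modules is \emph{minimal} if
$\im d_i\subseteq\rad X_{i-1}$ for all $i$. Let $\kC$ be the category of bounded minimal complexes and chain maps, not
taken up to homotopy. It is a full subcategory, closed under direct summands, of the abelian category of bounded
complexes of modules, whose objects have finite length. In particular, $\kC$ is Krull--Schmidt. A null-homotopic map
between minimal complexes has its image in the radical, so the null-homotopic endomorphisms of $X\in\kC$ form a
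nilpotent ideal. Hence isomorphism and indecomposability mean the same in $\kC$ as in the derived category.

The \emph{vector rank} $\fR(X)$ of a bounded complex of projective modules records the multiplicity of each
indecomposable projective module in each $X_i$. Vector ranks are ordered componentwise, and there are only finitely
many below a given one.

Let $\sR$ be the free algebra $\Sigma=\Mk\langle x,y\rangle$ or a \emph{rational algebra} $\Mk[t,h(t)^{-1}]$, where
$h\ne0$. A \emph{family over} $\sR$ is a bounded complex $X$ with terms $Q_i\otimes\sR$, where the $Q_i$ are
projective modules, whose differentials are right $\sR$-linear and satisfy
$\im d_i\subseteq(\rad Q_{i-1})\otimes\sR$. (The form of the terms is no restriction, since finitely generated
projective $\sR$-modules are free.) Its vector rank is that of the sequence $(Q_i)$. A finite dimensional
$\sR$-module $L$ gives a complex $X(L)=X\otimes_\sR L\in\kC$. For rational $\sR$ and $h(\lambda)\ne0$ we put
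$X(m,\lambda)=X(\sR/(t-\lambda)^m)$.

\begin{defin}[\cite{bd}]\label{tw}\leavevmode
\begin{enumerate}
\item $\kA$ is \emph{derived tame} if there is a set $\dP$ of families over rational algebras with two properties.
First, $\dP$ has only finitely many members of each vector rank. Second, in each vector rank all but finitely many
isomorphism classes of indecomposable complexes from $\kC$ contain a complex $X(m,\lambda)$ with $X\in\dP$.
\item $\kA$ is \emph{derived wild} if there is a family $X$ over $\Sigma$ which is \emph{strict}. This means that,
for finite dimensional $\Sigma$-modules, $X(L)\simeq X(L')$ implies $L\simeq L'$, and $X(L)$ is indecomposable
whenever $L$ is.
\end{enumerate}
\end{defin}

The converse implications in (2) hold automatically. Admitting non-minimal complexes in (1) changes nothing, because a
bounded complex of projective modules is the direct sum of a contractible complex and a minimal one of no greater
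vector rank.

\begin{theorem}[{\sc Main Theorem}, Bekkert--Drozd]\label{main}
A lofd category $\kA$ over an algebraically closed field is derived tame or derived wild.
\end{theorem}

The proof is given in Section \ref{s3}, where we also recall why the two cases exclude each other. For the
consequences concerning degenerations and deformations of algebras, see \cite{bd,d02}.

\section{Related bimodules}\label{s2}

Let $\kK$ and $\kT$ be Krull--Schmidt categories. A \emph{bimodule} over them is a bilinear functor $W$ from
$\kK^{\mathrm{op}}\times\kT$ to finite dimensional vector spaces. Its \emph{category of elements} $\El(W)$ has as
objects the triples $(P,Y,w)$ with $w\in W(P,Y)$. A morphism $(P,Y,w)\to(P',Y',w')$ is a pair of morphisms
$f\colon P\to P'$, $g\colon Y\to Y'$ with $gw=w'f$.

An \emph{element over} $\sR$ is a tensor $w\in W(P,Y)\otimes\sR$. For a finite dimensional $\sR$-module $L$, the map
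$\sR\to\End_\Mk L$ turns it into an element
\[
 w(L)\in W(P,Y)\otimes\End_\Mk L=W(P\otimes L,\,Y\otimes L).
\]
Strict elements over $\Sigma$ are defined as in Definition \ref{tw}\,(2). We use the following classical result.

\begin{theorem}[Drozd \cite{d79}; see also \cite{cb1,cb2,dg}]\label{drozd}
Suppose that $\kK$ and $\kT$ have only finitely many indecomposable objects up to isomorphism. Then one of the
following holds.
\begin{enumerate}
\item[(w)] $W$ has a strict element over $\Sigma$.
\item[(t)] For any $P\in\kK$ and $Y\in\kT$ there are finitely many elements $w_j\in W(P,Y)\otimes\sR_j$ over rational
algebras $\sR_j$ such that all but finitely many isomorphism classes of indecomposable elements of $W(P,Y)$ contain an
element $w_j(\sR_j/(t-\lambda))$.
\end{enumerate}
\end{theorem}

In the language of \cite{d79}, this is the dichotomy for the free triangular box attached to $W$. Its solid arrows are
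dual to a basis of $W$, no two of them are composable, and there are no relations. Condition (t) is often stated with
the modules $\sR_j/(t-\lambda)^m$. That version gives ours: for fixed $P,Y$ only finitely many $m$ occur, and one may
substitute for $t$ the $m\times m$ Jordan block with eigenvalue $t$.

We now describe complexes in these terms. Fix an integer $n$, and let $\kC_{<n}\subset\kC$ consist of the complexes $Y$
with $Y_i=0$ for $i\ge n$. For $Y\in\kC_{<n}$ and a projective module $P$ put
\begin{equation}\label{eW}
 Z(Y)=\Ker d_{n-1}\cap\rad Y_{n-1},\qquad W(P,Y)=\Hom_\kA(P,Z(Y)).
\end{equation}
Chain maps preserve kernels and radicals, so $Z$ is a functor and $W$ is a bimodule. A homomorphism
$w\colon P\to Y_{n-1}$ lies in $W(P,Y)$ exactly when
\begin{equation}\label{eX}
 0\longrightarrow P\xrightarrow{\ w\ }Y_{n-1}\xrightarrow{\,d_{n-1}\,}Y_{n-2}\longrightarrow\cdots
\end{equation}
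is a minimal complex. A chain map between two such complexes is the same as a pair $(f,g)$ with $gw=w'f$. Thus
\begin{equation}\label{eEl}
 \El(W)=\kC_{<n+1}.
\end{equation}
In the same way, an element $w\in W(P,Y)\otimes\sR$ gives a family
\[
 X^w\colon\quad 0\longrightarrow P\otimes\sR\xrightarrow{\ w\ }Y_{n-1}\otimes\sR
 \xrightarrow{\,d_{n-1}\otimes1\,}Y_{n-2}\otimes\sR\longrightarrow\cdots,
\]
where the second tensor factor of $w$ acts by left multiplication. Under \eqref{eEl} we have $X^w(L)=w(L)$. In
particular, if $w$ is a strict element over $\Sigma$, then $\kA$ is derived wild.

Theorem \ref{drozd} does not apply to the bimodule \eqref{eW} as it stands. Even for the Kronecker algebra,
$\kC_{<n}$ has infinitely many indecomposables of the same vector rank. We shall see that $Z$ vanishes on almost all
indecomposables of each vector rank unless $\kA$ is derived wild.

\section{Proof of the Main Theorem}\label{s3}

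We recall the Harada--Sai lemma together with its usual proof.

\begin{lemma}[\cite{hs}]\label{HS}
In an abelian category, a composite of $2^b-1$ non-isomorphisms between indecomposable objects of length at most $b$
is zero.
\end{lemma}

\begin{proof}
We show, for $0\le j\le b$, that the image of a composite of $2^j-1$ such maps has length at most $b-j$. This is clear
for $j=0$. Assume it for some $j<b$, and write a composite of $2^{j+1}-1$ maps as $hgf$, where $f$ and $h$ are
composites of $2^j-1$ maps and $g\colon M\to N$ is the middle one. Suppose that $\im hgf$ has length $b-j>0$. Then so
do the images of $f$, $gf$, $hg$ and $h$. Hence $M=\im f\oplus\Ker hg$ and $N=\im gf\oplus\Ker h$. Since $M$ and $N$
are indecomposable, $g$ is both a monomorphism and an epimorphism, a contradiction.
\end{proof}

\begin{prop}\label{key}
Suppose that $\kC_{<n}$ contains an infinite set $\kY$ of pairwise non-isomorphic indecomposable complexes of the same
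vector rank, with $Z(Y)\ne0$ for all $Y\in\kY$. Then $\kA$ is derived wild.
\end{prop}

\begin{proof}
\emph{Step 1.} We find an indecomposable projective module $P$, distinct complexes $Y^1,\dots,Y^5\in\kY$ and nonzero
maps $z_i\colon P\to Z(Y^i)$ such that
\begin{equation}\label{eZ}
 gz_i=0\quad\text{for every non-isomorphism } g\colon Y^i\to Y^j\qquad(1\le i,j\le5).
\end{equation}
For $Y\in\kY$ define submodules $Z_s(Y)\subseteq Z(Y)$ by
\[
 Z_0(Y)=Z(Y),\qquad Z_{s+1}(Y)=\sum_{g\colon Y'\to Y}g\bigl(Z_s(Y')\bigr),
\]
where $g$ runs over all non-isomorphisms with $Y'\in\kY$. The complexes in $\kY$ have the same composition length $b$.
By Lemma \ref{HS}, $Z_s$ vanishes on $\kY$ for $s\ge2^b-1$. So there is a largest $s$ such that $Z_s(Y)\ne0$ for
infinitely many $Y$. For this $s$, infinitely many $Y\in\kY$ satisfy
\[
 Z_s(Y)\ne0\quad\text{and}\quad Z_{s+1}(Y)=0.
\]
The modules $Y_{n-1}$ are all isomorphic, and only finitely many indecomposable projective modules have nonzero maps
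to them. Hence we can choose five of these complexes $Y^i$ and one indecomposable projective $P$ with nonzero maps
$z_i\colon P\to Z_s(Y^i)$. For $g$ as in \eqref{eZ}, we get $\im gz_i\subseteq Z_{s+1}(Y^j)=0$.

\smallskip
\emph{Step 2.} We embed the five subspace problem. Consider the following rows with entries in $\Sigma$:
\[
 \phi_1=(1,0),\quad\phi_2=(0,1),\quad\phi_3=(1,1),\quad\phi_4=(1,x),\quad\phi_5=(1,y).
\]
Let $w\in W(P^2,\,Y^1\oplus\dots\oplus Y^5)\otimes\Sigma$ be the matrix with rows $z_i\otimes\phi_i$. We claim that
$w$ is strict.

Let $L,L'$ be finite dimensional $\Sigma$-modules. Denote by $\phi_i\colon L^2\to L$ and
$\phi'_i\colon(L')^2\to L'$ the linear maps defined by the rows above. A morphism $(f,g)\colon w(L)\to w(L')$ consists
of
\[
 f\in\End P\otimes\Hom_\Mk\bigl(L^2,(L')^2\bigr),\qquad
 g_{ji}\in\kC(Y^i,Y^j)\otimes\Hom_\Mk(L,L')
\]
such that
\begin{equation}\label{eM}
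 \sum_i g_{ji}(z_i\otimes\phi_i)=(z_j\otimes\phi'_j)f\qquad(1\le j\le5).
\end{equation}
Modulo the radicals of $\End P$ and $\End Y^j$, write $f\equiv1\otimes F$ and $g_{jj}\equiv1\otimes G_j$. By
\eqref{eZ}, the left side of \eqref{eM} equals $z_j\otimes G_j\phi_j$. The right side is $z_j\otimes\phi'_jF$ plus an
element of $(z_j\rad\End P)\otimes\Hom_\Mk(L^2,L')$. But $z_j\notin z_j\rad\End P$, because $z_j\ne0$ and the radical
is nilpotent. Therefore
\[
 G_j\phi_j=\phi'_jF\qquad(1\le j\le5).
\]
The equations with $j=1,2$ give $F=\diag(G_1,G_2)$. The one with $j=3$ gives $G_1=G_2=G_3$; call this map $G$. Those
with $j=4,5$ give $G_4=G_5=G$, $Gx=xG$ and $Gy=yG$. So $G\colon L\to L'$ is a homomorphism of $\Sigma$-modules.

The assignment $(f,g)\mapsto G$ is linear and preserves composition and identities, since $f\mapsto F$ does. Hence
$w(L)\simeq w(L')$ implies $L\simeq L'$. Now let $L$ be indecomposable and let $e=(f,g)$ be an idempotent endomorphism
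of $w(L)$. Then $G$ is $0$ or $1$. Replacing $e$ by $1-e$ if necessary, we may assume that $G=0$. In a basis of $L$,
all entries of the matrices $f$ and $g$ are then non-isomorphisms between indecomposables. So $e$ is nilpotent by
Lemma \ref{HS}, and thus $e=0$. This shows that $w(L)$ is indecomposable. Hence $w$ is strict, and $\kA$ is derived
wild.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\kA$ is not derived wild. Fix a vector rank $\fR\ne0$. Let $n$ be the highest degree in which it is
nonzero, and let $P\ne0$ be the projective module that it prescribes in this degree. By Proposition \ref{key}, there
are, up to isomorphism, only finitely many indecomposable complexes $Y\in\kC_{<n}$ with $\fR(Y)\le\fR$ and $Z(Y)\ne0$.
Let $T$ be their direct sum.

Write an indecomposable complex $X\in\kC$ of vector rank $\fR$ in the form \eqref{eX}, that is, $X=(P,Y,w)$. We claim
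that $Y\in\add T$. Let $Y=Y'\oplus Y''$ with $Y'$ indecomposable. If $Z(Y')=0$, then $w$ maps $P$ into $Z(Y'')$, so
$X=Y'\oplus(P,Y'',w)$ with both summands nonzero. This is impossible. Hence $Z(Y')\ne0$, which proves the claim.

Apply Theorem \ref{drozd} to the restriction of the bimodule \eqref{eW} to $\kK=\add P$ and $\kT=\add T$. By
\eqref{eEl}, its elements form a full subcategory of $\kC$ closed under direct summands. In case (w) we would obtain a
strict family $X^w$ over $\Sigma$, contrary to our assumption. So (t) holds.

Up to isomorphism, only finitely many $Y\in\add T$ have the vector rank that $\fR$ prescribes in degrees below $n$.
For each of them take the elements $w_j\in W(P,Y)\otimes\sR_j$ given by (t), and let $\dP_\fR$ be the set of all the
resulting families $X^{w_j}$. It is a finite set of families of vector rank exactly $\fR$. By the claim, all but
finitely many isomorphism classes of indecomposable complexes of vector rank $\fR$ in $\kC$ contain a complex
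$X^{w_j}(1,\lambda)$. So $\dP=\bigcup_\fR\dP_\fR$ has both properties required in Definition \ref{tw}\,(1), and $\kA$
is derived tame.
\end{proof}

\begin{erem}
The two cases exclude each other by the standard count of parameters \cite{d77}. Let $X$ be a strict family over
$\Sigma$ with terms $Q_i\otimes\Sigma$, and let $c$ be the number of indecomposable summands of $\bigoplus_iQ_i$. A
pair $p$ of $q\times q$ matrices defines a $\Sigma$-module $L_p$. Then $p\mapsto X(L_p)$ is a regular map from
$\Mk^{2q^2}$ to the variety $V$ of minimal complexes with terms $Q_i^q$. Each complex in $V$ has at most $qc$
indecomposable summands. So, if $\kA$ is derived tame, some constructible subset $V_0\subseteq V$ of dimension at most
$qc$ meets every isomorphism class. The set of pairs $(p,v)\in\Mk^{2q^2}\times V_0$ with $X(L_p)\simeq v$ is
constructible and projects onto $\Mk^{2q^2}$. By strictness, its fibre over any $v$ lies in one
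$\mathrm{GL}_q$-orbit. Hence $2q^2\le qc+q^2$, which is false for $q>c$.
\end{erem}

\end{document}
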